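# Weyl Algebra Modules up to Automorphism

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the simple modules for the infinite Weyl algebra in characteristic 0 which are semisimple over infinitely many finite Weyl subalgebras. Those without a vacuum vector are classified up to an explicit group of automorphisms, and each is a twist of an infinite tensor product. We also classify, up to graded automorphisms of the same kind, the simple locally finite $\mathbb Z$-graded Heisenberg modules of nonzero charge without a vacuum vector. This gives a Stone–von Neumann theorem with no boundedness hypothesis: up to graded twist and shift, exactly two simple graded modules of a given nonzero charge have locally nilpotent annihilation operators.

## 1 Introduction.

Let $\mathbb K$ be an algebraically closed field of characteristic 0. For $S\subseteq\mathbb N=\{1,2,\dots\}$, the *Weyl algebra* $A_S$ has generators $x_i,\partial_i$ ($i\in S$) and relations
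$$[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{i,j}.$$
We write $A_n$, $A_{>n}$ and $A$ when $S$ is $\{1,\dots,n\}$, its complement, and $\mathbb N$ respectively, and we put $t_i=\partial_ix_i$. If $\varphi\in\operatorname{Aut}A$, the *twist* $V^\varphi$ of a module $V$ is the space $V$ with $a$ acting as $\varphi(a)$.

An $A$-module is the same thing as a module of charge 1 for the Heisenberg Lie algebra $H$, with $e_i=\partial_i$ and $e_{-i}=x_i$. By the algebraic Stone–von Neumann theorem [FLM, Thm. 1.7.3], such a module is a sum of Fock modules $F=\mathbb K[x_1,x_2,\dots]$ if it is graded with degrees bounded above. Without the bound there are a great many simple modules, just as in the unitary theory [GW].

The simple $A_1$-modules were determined by Block [Bl]. Bekkert, Benkart and Futorny [BBF] classified the simple weight $A$-modules under a maximal break hypothesis. They used them to construct simple graded $H$-modules with infinite-dimensional components. Mazorchuk and Zhao [MZ] found simple modules other than $F$ on which every $\partial_i$ is locally nilpotent, and the list of simple weight modules was completed in [FGM]. The paper [BBFK] introduced the larger class of *locally finite* modules, on which the $t_i$ are diagonalizable one at a time. The classifications in [BBF], [BBFK] and [FGM] all require a common eigenvector for the $t_i$.

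In this paper we remove that requirement by classifying modules up to twisting. Suppose that the $\partial_i$, $i\in I$, are locally nilpotent on a simple module but have no common null vector. If the module is semisimple over infinitely many $A_n$, then its restrictions to the $A_n$ form a complete invariant for the action of an explicit group $\mathcal G_I\subseteq\operatorname{Aut}A$ (Theorem 4.3). For locally finite graded $H$-modules the same holds with graded automorphisms, and the invariant is the sequence of spectra of the $t_i$ (Theorem 6.2). In particular:

> *Every simple graded $H$-module of charge 1 on which no $e_i$ with $i>0$ is injective is either a shifted Fock module or a graded twist of one fixed weight module $U$.*

The model for these results is the theorem of Powers [P] on pure states of UHF $C^*$-algebras, extended in [FKK] and [KOS]. The alternating construction in Proposition 4.2 comes from that theory, where it is carried out with inner automorphisms. The units of $A$ are scalars, so a substitute is needed. It is supplied by Theorem 3.4, which already says something about $A_n$: for $n\ge3$, the annihilators of all nonconstant polynomials are conjugate under $\operatorname{Aut}A_n$. The generators we use are analogous to the replicas of locally nilpotent derivations in [AFKKZ].

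The paper is organized as follows. Section 2 introduces the modules to be studied. Section 3 proves the transitivity theorem, and Section 4 the classification. The examples in Section 5 show that neither main hypothesis can be dropped. In particular, we do not classify all simple $A$-modules. The last section treats graded modules over the Heisenberg algebra.

## 2 Locally semisimple modules over Weyl algebras.

**2.1.** A simple module is *absolutely simple* if its endomorphisms are scalars. We use the following standard facts.

- Simple modules over a finite Weyl algebra are absolutely simple [Q].
- (Density.) Let $P$ be a finite direct sum of pairwise nonisomorphic absolutely simple modules. On any finite-dimensional subspace, a linear map of $P$ preserving the summands agrees with an element of the algebra.
- If $S\neq\emptyset$, every nonzero $A_S$-module is infinite-dimensional.
- If $\partial_i$ is locally nilpotent on an $A_S$-module $V$, then $V=\mathbb K[x_i]\otimes\ker\partial_i$.

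**Lemma 2.2.** *Let $S=\Sigma\sqcup\Sigma'$, and let $V$ be a simple $A_S$-module containing an absolutely simple $A_\Sigma$-module $N$. Then $V\cong N\otimes V'$ for a simple $A_{\Sigma'}$-module $V'$. The $A_\Sigma$-endomorphisms of $V$ are the maps $1\otimes T$, $T\in\operatorname{End}_{\mathbb K}V'$.*

**Proof.** Put $V'=\operatorname{Hom}_{A_\Sigma}(N,V)$. Evaluation identifies $N\otimes V'$ with the $N$-isotypic component of $V$, which is a nonzero $A_S$-submodule. The other assertions follow from the simplicity of $V$ and from $\operatorname{End}N=\mathbb K$. $\square$

**2.3.** We call $n$ a *cut* of an $A$-module $V$ if $V$ is semisimple over $A_n$, and we call $V$ *locally semisimple* if it has infinitely many cuts. At each cut of a simple module we have
$$V\cong N_n\otimes V^{(n)},\tag{1}$$
with $N_n$ simple over $A_n$ and $V^{(n)}$ simple over $A_{>n}$.

A simple locally semisimple module is absolutely simple, and hence so is each $V^{(n)}$. Indeed, let $\zeta$ be an endomorphism and $v\ne0$. Then $\zeta v\in A_nv$ for some cut $n$. Thus $\zeta$ preserves $A_nv\cong N_n^{\,r}$, and so it has an eigenvalue.

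Two $A$-modules are *locally isomorphic* if they are isomorphic over every $A_n$. Each $V^{(n)}$ has countably infinite dimension. For simple locally semisimple modules the condition therefore says that the $N_n$ agree for infinitely many $n$.

**2.4.** Let $I\subseteq S$. An $A_S$-module is *$I$-nilpotent* if every $\partial_i$, $i\in I$, is locally nilpotent on it. A *vacuum* is a nonzero vector killed by all these $\partial_i$.

If a nonzero vector of an $I$-nilpotent module is killed by all but finitely many of them, then applying powers of the others produces a vacuum. Consequently, if $V\ne0$ has no vacuum, then $I$ is infinite, and the module $V^{(n)}$ in (1) has no vacuum for $I\cap(n,\infty)$. If a simple module has a vacuum, Lemma 2.2 shows that it is $\mathbb K[x_i\mid i\in I]\otimes V'$ for a simple $A_{S\setminus I}$-module $V'$.

**2.5.** Divide $\mathbb N$ into consecutive finite intervals. Choose a simple module $L_k$ for the Weyl algebra of the $k$th interval, and a vector $0\ne u_k\in L_k$. The *infinite tensor product* $\bigotimes_k(L_k,u_k)$ is the direct limit of the spaces $L_1\otimes\dots\otimes L_k$ under the maps $v\mapsto v\otimes u_{k+1}$. It is a simple locally semisimple $A$-module. Two examples are
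$$F=\bigotimes_i(\mathbb K[x_i],1),\qquad U=\bigotimes_i(\mathbb K[x_i],x_i).$$
They are $\mathbb N$-nilpotent and locally isomorphic, but $U$ has no vacuum (cf. [FGM]).

**2.6.** Following [BBFK], we call a simple $A$-module $V$ *locally finite* if each $t_i$ has an eigenvector. (The term has a different meaning in [BBF].) Such an eigenvector generates a weight $A_{\{i\}}$-module of finite length. By Lemma 2.2, $V$ is then a sum of copies of one simple weight $A_{\{i\}}$-module $L_i$. The possibilities for $L_i$ are [BBF, 5.1]
$$\mathbb K[x_i],\qquad \mathbb K[\partial_i],\qquad x_i^{\lambda}\mathbb K[x_i^{\pm1}]\quad(\lambda\notin\mathbb Z),$$
and they are distinguished by the spectrum of $t_i$. Every $n$ is a cut, with $N_n=L_1\otimes\dots\otimes L_n$.

In the first two cases we call $i$ a *break*. Replacing $(x_i,\partial_i)$ by $(\partial_i,-x_i)$ interchanges the first two types and preserves the third. For a locally finite module we always choose the generators so that $L_i=\mathbb K[x_i]$ at every break, and we take $I$ to be the set of breaks.

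For finite $\Sigma$ and $\alpha\in\mathbb Z^\Sigma$, set
$$X^\alpha=\prod_{\alpha_i>0}x_i^{\alpha_i}\prod_{\alpha_i<0}\partial_i^{-\alpha_i}.$$
The module $\bigotimes_{i\in\Sigma}L_i$ has a basis of monomials $x^\kappa$. The vector $X^\alpha x^\kappa$ is a nonzero multiple of $x^{\kappa+\alpha}$ if that monomial is in the basis, and is 0 otherwise. In particular, $V$ is torsion-free over $\mathbb K[x_1,x_2,\dots]$.

## 3 The group $\Gamma$ and its orbits.

**3.1.** Grade $A_S$ by integers $\deg x_i=w_i=-\deg\partial_i$, and let $\mathbb Z_w$ be the group generated by the $w_i$. All modules in this section are $\mathbb Z$-graded. The trivial grading $w=0$ is allowed, in which case a graded module is just a direct sum of modules.

We call $a$ *ad-nilpotent* if $\operatorname{ad}a$ is locally nilpotent. A product of commuting ad-nilpotent elements is ad-nilpotent. Let $\mathcal N(S)$ be the span of the homogeneous ad-nilpotent elements of $A_S$.

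For $I\subseteq S$, let $\Gamma=\Gamma(S,I)$ be the free group on symbols $e^h$, where $h$ runs over the elements of degree 0 of the form
$$h=\partial_i^{\,j}a,\qquad i\in I,\quad j\ge1,\quad a\in A_{S\setminus\{i\}}\text{ homogeneous and ad-nilpotent}.\tag{2}$$
Such an $h$ is ad-nilpotent, and it acts locally nilpotently on every $I$-nilpotent module $V$. We let $e^h$ act on $A_S$ as $\exp(\operatorname{ad}h)$ and on $V$ as $\exp h$. Both actions preserve degrees. If $\gamma_g$ denotes the automorphism defined by $g\in\Gamma$, then
$$g(bv)=\gamma_g(b)\,gv\qquad(b\in A_S,\ v\in V).\tag{3}$$
Note that $\Gamma$ fixes the space $\Omega=\bigcap_{i\in I}\ker\partial_i$ pointwise.

**Definition 3.2.** A graded $A_S$-module $P$ has *property* (D) if, for each finite-dimensional graded subspace $P_0$, every homogeneous linear map $P_0\to P$ with degree in $\mathbb Z_w$ is induced by an element of $\mathcal N(S)$ of that degree.

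**Lemma 3.3.** *Let $V$ be $I$-nilpotent, $i\in I$ and $z=x_i$. Write $V=\mathbb K[z]\otimes P$, and assume that the $A_{S\setminus\{i\}}$-module $P$ has property* (D). *For $1\le s\le k$, let $f_s$ and $f_s'$ be homogeneous vectors with the same leading term $z^Dp_s$, where $p_1,\dots,p_k\in P$ are linearly independent. Then $gf_s=f_s'$ for all $s$, for some $g\in\Gamma$ whose action commutes with $\partial_i$.*

**Proof.** Suppose that $f_s'-f_s=z^{D-j}q_s+(\text{lower terms})$ for all $s$, where $1\le j\le D$. By (D), there are ad-nilpotent elements $a_1,\dots,a_r\in A_{S\setminus\{i\}}$ of degree $jw_i$ such that
$$\frac{D!}{(D-j)!}\,(a_1+\dots+a_r)\,p_s=q_s\qquad(1\le s\le k).$$
The product of the operators $\exp(\partial_i^{\,j}a_l)$ commutes with $\partial_i$, and it adds $z^{D-j}q_s+(\text{lower terms})$ to $f_s$. Applying this for $j=1,\dots,D$ in turn proves the lemma. $\square$

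**Theorem 3.4.** *Let $V$ be an $I$-nilpotent graded $A_S$-module, where $|I|\ge2$. Assume that*

(a) *for each $i\in I$, the $A_{S\setminus\{i\}}$-module $\ker\partial_i$ has property* (D);

(b) *for distinct $i,j\in I$, the space $\ker\partial_i\cap\ker\partial_j$ is infinite-dimensional in every degree $e+e'$ with $V_e\ne0$ and $e'\in\mathbb Z_w$.*

*Then $\Gamma$ acts transitively on the $k$-tuples of homogeneous vectors of prescribed degrees which are linearly independent modulo $\Omega$.*

**Proof.** *Step 1.* Let $i\ne j$ be in $I$. Put $y=x_i$ and $z=x_j$, and write $V=\mathbb K[y,z]\otimes N$. A finite-dimensional subspace $V_0$ lies in $\mathbb K[z]_{\le d}\otimes P_0$ for some $d\ge1$ and some finite-dimensional graded $P_0\subseteq\mathbb K[y]\otimes N$. Choose $D\geq 1$ greater than every $y$-degree occurring in $V_0$. By (b), there is an injective linear map $T:P_0\to y^DN$ of degree $w_j$.

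Apply Lemma 3.3 to the vectors $z^dp$ and $z^dp+dz^{d-1}Tp$, where $p$ runs over a homogeneous basis of $P_0$. The resulting $g$ commutes with $\partial_j$, so
$$gf=f+T\partial_jf\qquad(f\in V_0).\tag{4}$$
The second summand lies in $y^D\mathbb K[z]\otimes N$, and it vanishes only if $\partial_jf=0$.

*Step 2.* Let $V_0$ be the span of a tuple $f_1,\dots,f_k$ as in the theorem, and fix $i\in I$. Since $V_0\cap\Omega=0$, there is a finite set $J\subseteq I$ containing $i$ such that the $\partial_l$, $l\in J$, have no common null vector in $V_0$.

If $j\in J\setminus\{i\}$, take $g$ as in (4). For $f\in V_0$, the equation $\partial_i(gf)=0$ forces $T\partial_jf=0$. Hence it forces $\partial_jf=0$ and $gf=f$. So the $\partial_l$, $l\in J\setminus\{j\}$, have no common null vector in $gV_0$. By induction, we may assume that $\partial_i$ is injective on $V_0$.

*Step 3.* Fix $j\in I\setminus\{i\}$, and use (4) with $i$ and $j$ interchanged. This moves the tuple to one whose leading terms in $z$ are $z^Dp_s$, where $D\ge1$ and the $p_s\in\mathbb K[y]\otimes N$ are linearly independent.

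Let $E$ exceed the $y$-degrees of the $p_s$. By (b), there are linearly independent homogeneous $n_s\in N$ with $\deg(y^En_s)=\deg f_s$. Lemma 3.3 for $z$ moves our tuple to $(z^Dp_s+y^En_s)_s$. Lemma 3.3 for $y$ then moves it to $(y^En_s)_s$.

This holds for all large $E$ and every choice of the $n_s$. Thus any two tuples can be moved to the same one. $\square$

**Corollary 3.5.** *Let $w=0$, $|S|\ge3$ and $|I|\ge2$. The conclusion of Theorem 3.4 holds for every finite direct sum of pairwise nonisomorphic absolutely simple $I$-nilpotent modules, placed in distinct degrees.*

**Proof.** In characteristic 0, a Weyl algebra is spanned by the powers of linear forms in its generators, and these are ad-nilpotent. The summands of $\ker\partial_i$ are absolutely simple and pairwise nonisomorphic, so (a) follows from density. Each summand of $\ker\partial_i\cap\ker\partial_j$ is a nonzero $A_{S\setminus\{i,j\}}$-module, which gives (b). $\square$

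For $S=I=\{1,\dots,n\}$ with $n\ge3$, it follows that $\Gamma$ is transitive on the nonconstant polynomials in $x_1,\dots,x_n$. By (3), their annihilators are conjugate.

We call an $I$-nilpotent graded module *flexible* if $\Gamma$ is transitive on linearly independent homogeneous tuples of any prescribed degrees. Theorem 3.4 gives flexibility when there is no vacuum.

## 4 Simple modules up to automorphism.

**4.1.** Suppose that $g_1,g_2,\dots\in\Gamma(\mathbb N,I)$ involve pairwise disjoint finite sets of indices. Then $\prod_k\gamma_{g_k}$ is a well-defined graded automorphism of $A$, with inverse $\prod_k\gamma_{g_k}^{-1}$. We call it a *block automorphism*. Let $\mathcal G_I$ be the group generated by the block automorphisms.

**Proposition 4.2.** *Let $V$ and $W$ be $I$-nilpotent graded $A$-modules, and let $C\subseteq\mathbb N$ be infinite. Assume that for each $n\in C$ there are isomorphisms of graded modules*
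$$V\cong N_n\otimes V^{(n)},\qquad W\cong N_n\otimes W^{(n)},$$
*where $N_n$ is simple over $A_n$, and the $A_{>n}$-modules $V^{(n)}$ and $W^{(n)}$ are flexible and isomorphic as graded vector spaces.*

*Given $v_1,\dots,v_r\in V$, there are block automorphisms $\alpha,\beta$ and a degree-preserving linear bijection $\theta:V\to W$ such that*
$$\beta^{-1}\alpha(\operatorname{Ann}v_\rho)=\operatorname{Ann}\theta(v_\rho)\qquad(1\le\rho\le r).$$

**Proof.** Say that $\mathbf v\in V^r$ and $\mathbf w\in W^r$ are *$n$-matched* if some degree-preserving $A_n$-isomorphism $\theta_n:V\to W$ carries $\mathbf v$ to $\mathbf w$.

Suppose this holds with $n\in C$, and let $n'>n$ be in $C$. By hypothesis, there is a degree-preserving $A_{n'}$-isomorphism $\theta':V\to W$. Then $\theta'\theta_n^{-1}=1\otimes T$ for a degree-preserving linear bijection $T$ of $W^{(n)}$. The entries of $\mathbf w$ lie in $N_n\otimes W_0$ for some finite-dimensional graded $W_0$. By flexibility, $T$ agrees on $W_0$ with an element $g\in\Gamma$ involving only indices greater than $n$. Hence $g\mathbf w=\theta'\mathbf v$, so $\mathbf v$ and $g\mathbf w$ are $n'$-matched. By symmetry, we could have moved $\mathbf v$ instead.

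Choose $m_0<m_1$ in $C$ and a degree-preserving $A_{m_0}$-isomorphism $\theta$. Put $\mathbf v_0=(v_\rho)_\rho$ and $\mathbf w_0=\theta\mathbf v_0$. Given $m_k$-matched tuples $\mathbf v_k,\mathbf w_k$, the preceding paragraph gives an element $g_k$, involving only indices greater than $m_k$, such that
$$(\mathbf v_{k+1},\mathbf w_{k+1})=\begin{cases}(\mathbf v_k,\ g_k\mathbf w_k)&k\text{ even},\\ (g_k\mathbf v_k,\ \mathbf w_k)&k\text{ odd}\end{cases}$$
is $m_{k+1}$-matched. Now choose $m_{k+2}>m_{k+1}$ in $C$ so that the indices of $g_k$ lie in $(m_k,m_{k+2}]$, and continue.

These intervals are disjoint for $k$ of the same parity. Therefore
$$\alpha=\prod_{k\text{ odd}}\gamma_{g_k}\qquad\text{and}\qquad \beta=\prod_{k\text{ even}}\gamma_{g_k}$$
are block automorphisms. Let $a\in A$, and choose $k$ with $a\in A_{m_k}$. The automorphisms $\gamma_{g_l}$ with $l\ge k$ fix $a$, so (3) gives
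$$\alpha^{-1}(a)v_\rho=0\iff a(\mathbf v_k)_\rho=0\iff a(\mathbf w_k)_\rho=0\iff\beta^{-1}(a)\theta(v_\rho)=0.\qquad\square$$

For the rest of this section, $A$ has the trivial grading.

**Theorem 4.3.** *Let $I\subseteq\mathbb N$, and let $\mathcal S_I$ be the set of isomorphism classes of simple, locally semisimple, $I$-nilpotent $A$-modules.*

(i) *The group $\mathcal G_I$ acts on $\mathcal S_I$ by twisting. It preserves local isomorphism classes and fixes every module which has a vacuum.*

(ii) *Two modules without a vacuum lie in the same orbit if and only if they are locally isomorphic.*

(iii) *The action on each orbit in* (ii) *is $r$-transitive for every $r$. That is, if $V_1,\dots,V_r$ and $W_1,\dots,W_r$ are two lists of distinct members of the orbit, then $W_\rho^\varphi\cong V_\rho$ for all $\rho$, for some $\varphi\in\mathcal G_I$. One may take $\varphi$ to be a product of two block automorphisms.*

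**Proof.** (i) On each $A_n$, a block automorphism $\varphi$ agrees with some $\gamma_g$. By (3), $g:V\to V^\varphi$ is an $A_n$-isomorphism. Thus $V^\varphi$ is locally isomorphic to $V$, and it lies in $\mathcal S_I$. If $v$ is a vacuum, then $gv=v$ for all $g$. Hence $\varphi(\operatorname{Ann}v)=\operatorname{Ann}v$, and $V^\varphi\cong V$.

(ii), (iii) Take two lists of distinct modules without a vacuum, all $2r$ of them locally isomorphic. Put $V=\bigoplus V_\rho$ and $W=\bigoplus W_\rho$, with the $\rho$th summands in degree $\rho$. Let $C$ be the common set of cuts.

By (2.3) and (2.4), the modules $V_\rho^{(n)}$ are absolutely simple, are pairwise nonisomorphic, and have no vacuum. So $V^{(n)}=\bigoplus V_\rho^{(n)}$ is flexible by Corollary 3.5. The same is true of $W^{(n)}$, and all the summands have countably infinite dimension.

Apply Proposition 4.2 to nonzero vectors $v_\rho\in V_\rho$, and put $\varphi=\beta^{-1}\alpha$. The generator $\theta(v_\rho)$ of $W_\rho^\varphi$ has the same annihilator as $v_\rho$. Hence $W_\rho^\varphi\cong V_\rho$. $\square$

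**Corollary 4.4.** (i) *Every module in $\mathcal S_I$ without a vacuum is a twist of an infinite tensor product.*

(ii) *Let $V$ and $W$ be any simple locally semisimple modules. Identify $A\otimes A$ with $A$ by using the odd indices for the first factor and the set $I$ of even indices for the second. Then $V\otimes U$ is a twist of an infinite tensor product. Moreover, $V\otimes U$ and $W\otimes U$ lie in the same $\mathcal G_I$-orbit if and only if $V$ and $W$ are locally isomorphic.*

**Proof.** Let $n_1<n_2<\cdots$ be the cuts of the module in (i). By Lemma 2.2, $N_{n_k}\cong L_1\otimes\dots\otimes L_k$ for simple modules $L_k$ attached to the intervals between the cuts. Whenever the $k$th interval contains some $i\in I$, choose $u_k$ with $\partial_iu_k\ne0$. Since $I$ is infinite, $\bigotimes(L_k,u_k)$ has no vacuum, and Theorem 4.3 applies.

In (ii), the module $V\otimes U$ lies in $\mathcal S_I$ and has no vacuum. Its local isomorphism class determines, and is determined by, that of $V$. $\square$

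## 5 Examples.

### 5.1. Locally finite modules

Let $V$ be simple and locally finite, with factors $L_i$ as in (2.6). Choose monomials $x_i^{\lambda_i}\in L_i$, with $\lambda_i=1$ at the breaks. Then
$$M(\lambda)=\bigotimes_i(L_i,x_i^{\lambda_i})\tag{5}$$
is a weight module locally isomorphic to $V$. If $V$ has no vacuum, then it has infinitely many breaks, so $M(\lambda)$ has no vacuum either. By Theorem 4.3, *$V$ is a twist of the weight module $M(\lambda)$.*

In particular, $\mathcal G_{\mathbb N}$ has exactly two orbits on the simple $\mathbb N$-nilpotent modules: the fixed point $F$ and the orbit of $U$. We do not know whether an automorphism outside $\mathcal G_{\mathbb N}$ can carry $F$ to $U$.

### 5.2. Case of no breaks

Without locally nilpotent generators, twisting can achieve very little.

**Proposition 5.3.** *Let $V$ be simple and locally finite with no breaks, and suppose that $V^\varphi$ is locally finite. Then for each $i$ there is a $j$ such that $\varphi(x_i)$ and $\varphi(\partial_i)$ are scalar multiples of $x_j$ and $\partial_j$, in some order.*

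**Proof.** Choose $n$ with $\varphi(x_i),\varphi(\partial_i)\in A_n$. The element $T=\varphi(t_i)$ acts locally finitely on $N_n$. Write $Tx^\mu=\sum_\alpha p_\alpha(\mu)x^{\mu+\alpha}$, where the $p_\alpha$ are polynomials and $\mu$ runs over a coset of $\mathbb Z^n$.

Suppose that $p_\alpha\ne0$ for some $\alpha\ne0$. Order the group $\mathbb Z^n$ so that the largest such $\alpha$ is positive. Choose $\mu$ with $p_\alpha(\mu)\ne0$. After adding a large multiple of $\alpha$ to $\mu$, we have $p_\alpha(\mu+r\alpha)\neq0$ for all $r\ge0$. Then $T^rx^\mu$ has leading monomial $x^{\mu+r\alpha}$, contrary to local finiteness. Hence $T\in\mathbb K[t_1,\dots,t_n]$.

Now $(\operatorname{ad}T)^rx_j=x_j(\Delta_jT)^r$, where $\Delta_j$ is the forward difference in $t_j$. Since $\operatorname{ad}T$ is locally finite, each $\Delta_jT$ is constant. So $T$ has degree 1 in the $t_j$.

The algebra $A_n$ is a $\mathbb Z^n$-graded domain, and $\varphi(\partial_i)\varphi(x_i)=T$. Therefore $\varphi(x_i)=X^\alpha p$ and $\varphi(\partial_i)=qX^{-\alpha}$, with $p,q\in\mathbb K[t_1,\dots,t_n]$. These two elements do not commute, so $\alpha\ne0$. The polynomial $X^{-\alpha}X^\alpha$ has degree $\sum|\alpha_j|$ in the $t_j$. This sum must be 1, and $p,q$ must be scalars. $\square$

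Thus $\varphi(t_i)$ is $t_j$ or $1-t_j$. Comparing weights, we see that $M(\frac13,\frac13,\dots)$ and $M(\frac43,\frac43,\dots)$ are not twists of each other, although they are locally isomorphic.

### 5.4. A module with no locally semisimple twist

We construct a simple module none of whose twists is an infinite tensor product. A similar simple bimodule over a quantum torus appears in [LT, §2.5].

In $B=A[x_1^{-1},x_2^{-1},\dots]$, put
$$z_m=x_1\cdots x_m,\qquad\eta_m=t_m-t_{m+1},\qquad y_m=z_m^{-2},\qquad y_m'=\tfrac12z_m^2\eta_m.$$
Then $[\eta_m,z_j]=\delta_{m,j}z_j$. It follows that the right multiplications by the $y_m$ and $y_m'$ satisfy the relations of the $x_m$ and $\partial_m$. Together with left multiplication by $A$, they make $B$ a module over $A\otimes A\cong A$.

*This module is simple.* Let $J\neq0$ be a submodule. The map $b\mapsto z_m^2bz_m^{-2}$ preserves $J$ and is locally unipotent, so its inverse also preserves $J$. Hence $J$ is stable under left and right multiplication by $z_m^{\pm2}$. In particular, it is a left ideal of $B$.

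As $\eta_m=2y_my_m'$, the space $J$ is stable under all $\operatorname{ad}\eta_m$. The joint eigenspaces of these operators are the spaces $x^\alpha\mathbb K[t_1,t_2,\dots]$. So $J\cap\mathbb K[t_1,t_2,\dots]\ne0$. This intersection is stable under conjugation by $x_i^2$, which shifts $t_i$ by $-2$. Taking repeated differences gives $1\in J$.

*No twist $B^\varphi$ is locally semisimple.* Otherwise, choose a cut $n$ such that $\varphi(A_n)$ contains the left multiplications by $x_1$ and $\partial_1$. For large $m$, right multiplication by $z_m$ commutes with the finitely generated algebra $\varphi(A_n)$. By Lemma 2.2 and density, $z_m\in\varphi(A_{>n})\cdot1$.

The algebra $\varphi(A_{>n})$ centralizes $x_1$ and $\partial_1$, so it lies in the subalgebra generated by the remaining generators of $A\otimes A$. These all commute with the automorphism $\sigma$ of $B$ which changes the signs of $x_1$ and $\partial_1$. Hence $\sigma$ fixes $\varphi(A_{>n})\cdot1$ pointwise. This contradicts $\sigma(z_m)=-z_m$.

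## 6 Graded modules over the Heisenberg algebra.

Let $H$ have basis $c$, $e_i$ ($i\in\mathbb Z\setminus\{0\}$). The only nonzero brackets of basis elements are $[e_i,e_{-i}]=c=-[e_{-i},e_i]$ for $i>0$, and $\deg e_i=i$. A graded module is *simple* if it is nonzero and has no proper nonzero graded submodule.

Any nonzero charge can be rescaled to $c=1$. We then have graded $A$-modules, with $\partial_i=e_i$ and $x_i=e_{-i}$. In this section $\Gamma$ and $\mathcal G_I$ are formed with respect to this grading.

**Lemma 6.1.** *Let $V$ be a simple graded module of charge 1 in which each $t_i$ has an eigenvector. Then $V$ is a simple locally finite $A$-module, and* (1) *holds as an isomorphism of graded modules for every $n$.*

**Proof.** Take a homogeneous eigenvector of $t_i$. The $A_{\{i\}}$-module it generates has homogeneous weight spaces, so it contains a graded simple submodule $L_i$. Then $AL_i=V$, so $V$ is a sum of copies of $L_i$. It follows that $V\cong N_n\otimes V^{(n)}$, where $N_n=L_1\otimes\dots\otimes L_n$. We may take $V^{(n)}$ to be a nonzero joint eigenspace of $t_1,\dots,t_n$, which is graded.

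In a nonzero submodule, choose a nonzero vector $v_1+\dots+v_k$ with as few homogeneous components as possible. If $k\ge2$, minimality gives $\operatorname{Ann}v_1=\operatorname{Ann}v_2$. So $V$ has an automorphism $\zeta$ of nonzero degree with $\zeta v_1=v_2$. For large $n$, the map $\zeta$ preserves $A_nv_1\cong N_n^{\,r}$, so it is algebraic there. This is impossible, because the vectors $\zeta^jv_1$ have distinct degrees. Hence $k=1$, and the submodule is $V$. $\square$

For such a module, a vacuum is a nonzero vector killed by all those $e_i$, $i\in\mathbb Z\setminus\{0\}$, which act locally nilpotently.

**Theorem 6.2.** *Let $V$ and $W$ be simple locally finite $\mathbb Z$-graded $H$-modules of charge 1 without a vacuum, and let $I$ be the set of breaks of $V$. The following are equivalent:*

(i) *for every $i>0$, the operator $e_ie_{-i}$ has the same spectrum on $V$ and on $W$;*

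(ii) *$V\cong W^\varphi$ as graded modules, for some $\varphi$ in the group $\mathcal G_I$ of graded automorphisms.*

*In particular, $V$ is a graded twist of the weight module* (5).

Choose the generators as in (2.6), so that $w_i=\pm i$. At an index which is not a break, either sign may be chosen. We can therefore arrange one of the following:

- **Case 1.** Both signs occur infinitely often.
- **Case 2.** For some $n_0$, all $i>n_0$ are breaks, and their $w_i$ have the same sign. After reversing the grading if necessary, $w_i=i$ for $i>n_0$.

Each case needs a lemma. In Case 1, every cofinite set $S$ contains finitely many indices whose degrees $w_l$ generate $\mathbb Z$ as a monoid. Indeed, both signs occur in $S$, and $S$ contains two consecutive integers.

**Lemma 6.3.** *In Case 1, let $S$ be cofinite. Let $P$ be a graded, absolutely simple $A_S$-module which is a sum of copies of $L_l$ over $A_{\{l\}}$ for each $l\in S$. Then $P$ has property* (D).

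**Proof.** By density, a given map $P_0\to P$ of degree $e$ is induced by an element of degree $e$ in some $A_\Sigma$, with $\Sigma$ finite. Enlarge $\Sigma$ so that it contains two breaks $p,q$, and so that the $w_l$ with $l\in\Sigma\setminus\{p,q\}$ generate the monoid $\mathbb Z$.

Write $P=N\otimes P'$ with $N=\bigotimes_{l\in\Sigma}L_l$. Then $P_0\subseteq N_\Lambda\otimes P'$, where $N_\Lambda$ is spanned by finitely many monomials $x^\kappa$, $\kappa\in\Lambda$. Fix $\lambda\in\Lambda$ and a monomial $x^\mu\in N$ with $w\cdot(\mu-\lambda)=e$. It suffices to find an element of $\mathcal N(\Sigma)_e$ which sends $x^\lambda$ to a nonzero multiple of $x^\mu$ and kills the other $x^\kappa$, $\kappa\in\Lambda$.

Choose $M$ greater than all $\kappa_p$ and $\kappa_q$ for $\kappa\in\Lambda$. Let $R$ be the unital algebra generated by the $X^\beta$ with
$$w\cdot\beta=0,\qquad \min(\beta_p,\beta_q)\le-M.$$
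These generators kill $N_\Lambda$. The graded automorphisms $\exp(c\operatorname{ad}X^\beta)$, $c\in\mathbb K$, preserve $\mathcal N(\Sigma)_e$, and hence so does $\operatorname{ad}X^\beta$. Moreover, $[X^\beta,s]$ and $X^\beta s$ agree on $N_\Lambda$ for every $s$. By induction, *each element of $R\,\mathcal N(\Sigma)_e$ agrees on $N_\Lambda$ with an element of $\mathcal N(\Sigma)_e$.*

Choose $\alpha\in\mathbb Z_{\ge0}^\Sigma$ with $w\cdot\alpha=e$ and $\alpha_p\ge M+\mu_p$. Then $X^\alpha\in\mathcal N(\Sigma)_e$ and $X^{\mu-\lambda-\alpha}\in R$. Suppose that some $\pi\in R$ fixes $x^{\lambda+\alpha}$ and kills the other $x^\nu$, $\nu\in\Lambda+\alpha$. Then $X^{\mu-\lambda-\alpha}\pi X^\alpha$ acts on $N_\Lambda$ as required.

To find $\pi$, consider the set
$$\Theta=\{\beta\in\mathbb Z^\Sigma\mid w\cdot\beta=0,\ \beta_p=-M,\ \beta_q\ge M,\ \beta_l\ge0\text{ for }l\ne p\}.$$
For $\beta\in\Theta$, the element $X^{-\beta}X^\beta$ lies in $R$. It acts on $x^\nu$, $\nu\in\Lambda+\alpha$, by the nonzero scalar
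$$Q_\beta(\nu)=\nu_p(\nu_p-1)\cdots(\nu_p-M+1)\prod_{l\ne p}(\nu_l+1)\cdots(\nu_l+\beta_l).$$
By interpolation, it is enough to show that the functions $Q_\beta$ separate the points of $\Lambda+\alpha$.

The set $\Theta$ is nonempty. It is stable under adding nonnegative integer vectors of degree 0 supported on $\Sigma\setminus\{p\}$, and one such vector is positive in all these coordinates. So $\Theta$ is Zariski dense in the hyperplane $\sum_{l\ne p}w_l\beta_l=Mw_p$ of $\mathbb K^{\Sigma\setminus\{p\}}$. This space has at least three coordinates, and all $w_l\ne0$. Hence any two coordinates are algebraically independent on the hyperplane.

For $\nu,\nu'\in\Lambda+\alpha$, the differences $\nu_l-\nu_l'$ are integers. Therefore
$$Q_\beta(\nu)/Q_\beta(\nu')=c_0\prod_{l\ne p}r_l(\beta_l),$$
where $c_0$ is the quotient of the two falling factorials. Here $r_l$ is a rational function of one variable, equal to 1 if $\nu_l=\nu_l'$ and nonconstant otherwise.

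Zeros and poles of different factors cannot cancel on the hyperplane. So if the quotient equals 1 on $\Theta$, then $\nu_l=\nu_l'$ for $l\ne p$, and $c_0=1$. The falling factorial is strictly increasing on the integers $\ge M$, so $\nu_p=\nu_p'$ as well. $\square$

In Case 2, fix $n\ge n_0$. Choose $d_0>n+6$ such that every $d\ge d_0$ is the degree of a monomial in each of the pairs
$$(x_{n+1},x_{n+2}),\qquad(x_{n+3},x_{n+4}),\qquad(x_{n+5},x_{n+6}).$$
This is possible because consecutive integers are coprime.

**Lemma 6.4.** *In Case 2, let $\Sigma=\{n+1,\dots,m\}$ with $m\ge n+6$. Let $F_d$ be the component of degree $d$ of $\mathbb K[x_i\mid i\in\Sigma]$. For every $D\geq d_0$, the group $\Gamma(\Sigma,\Sigma)$ maps onto $\prod_{d_0\le d\le D}\mathrm{SL}(F_d)$.*

**Proof.** Consider the one-parameter groups $\exp(cX^\beta)$ with $\beta\ne0$ and $w\cdot\beta=0$. They come from generators of the form (2). They generate a closed connected subgroup of $\prod_{d\le D}\mathrm{SL}(F_d)$ [Hu, 7.5], whose Lie algebra $\mathfrak g$ contains these $X^\beta$.

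Let $\mathfrak i_d\subseteq\mathfrak{sl}(F_d)$ be the image of the ideal of $\mathfrak g$ which kills all $F_{d'}$ with $d'<d$. It is a Lie algebra normalized by the $X^\beta$. We claim that $\mathfrak i_d=\mathfrak{sl}(F_d)$ for $d_0\le d\le D$. By triangularity, $\mathfrak g$ then maps onto $\bigoplus_{d_0\le d\le D}\mathfrak{sl}(F_d)$, and the lemma follows.

Let $E_{\mu\lambda}$ denote the matrix units in the monomial basis of $F_d$. If $x^\lambda,x^\mu\in F_d$ are coprime, then $X^{\mu-\lambda}=x^\mu\partial^\lambda$ kills all lower degrees. On $F_d$ it is a nonzero multiple of $E_{\mu\lambda}$. By the choice of $d_0$, there are three pairwise coprime monomials in $F_d$. So $\mathfrak i_d$ contains the corresponding copy of $\mathfrak{sl}_3$. Let $\mathfrak h$ be its diagonal Cartan subalgebra.

Let $x^\lambda$ be one of these three monomials, and let $x^\kappa\in F_d$ be a monomial outside the three. Since $[\mathfrak h,X^{\kappa-\lambda}]\subseteq\mathfrak i_d$, every component of $X^{\kappa-\lambda}$ of nonzero $\mathfrak h$-weight lies in $\mathfrak i_d$. The component with the same weight as $E_{\kappa\lambda}$ consists of the entries of column $\lambda$ outside the three distinguished rows. It is therefore a nonzero multiple of $E_{\kappa\lambda}$. In the same way, $X^{\lambda-\kappa}$ gives $E_{\lambda\kappa}\in\mathfrak i_d$. Together with $\mathfrak{sl}_3$, these matrix units generate $\mathfrak{sl}(F_d)$. $\square$

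**Proof of Theorem 6.2.** The implication (ii) $\Rightarrow$ (i) is proved as in Theorem 4.3(i).

For the converse, we show that for all large $n$ the module $V'=V^{(n)}$ is flexible and is infinite-dimensional in every degree. The same then holds for $W^{(n)}$. Proposition 4.2, applied to one nonzero homogeneous vector, gives (ii).

*Case 1.* For every cofinite $S$, the ring $\mathbb K[x_l\mid l\in S]$ is infinite-dimensional in each degree. By torsion-freeness, so are $V'$ and its subspaces $\ker\partial_i\cap\ker\partial_j$ for distinct breaks $i,j>n$. This is condition (b) of Theorem 3.4, and Lemma 6.3 gives (a). Since $V'$ has no vacuum, it is flexible.

*Case 2.* Since $V'$ has no vacuum, it contains nonzero homogeneous vectors of arbitrarily low degree. It is torsion-free over $\mathbb K[x_i\mid i>n]$, whose components have dimensions tending to infinity. So every component of $V'$ is infinite-dimensional.

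Let $(f_s)$ and $(f_s')$ be linearly independent homogeneous tuples in $V'$ with the same degrees. By density, there are $a,b\in A_{>n}$ of degree 0 such that $af_s=f_s'$ and $bf_s'=f_s$ for all $s$.

By (2.4), finitely many $\partial_i$ with $i\ge d_0$ have no common null vector in the span of the $f_s$. Using density again, we find an element
$$u=\sum_{i\ge d_0}a_i\partial_i$$
of degree 0 with $uf_s=f_s$ for all $s$. Choose $\Sigma$ as in Lemma 6.4, large enough that $A_\Sigma$ contains $a$, $b$, and all the $a_i$ and $\partial_i$ occurring in $u$.

Write $V'=\bigoplus_dF_d\otimes P$. Let $Y_d\subseteq F_d$ be the smallest subspaces such that all $f_s$ lie in $\bigoplus_dY_d\otimes P$. Only finitely many $Y_d$ are nonzero, and both $u$ and $ba$ act on them as the identity.

Now $u$ kills $F_d$ for $d<d_0$, and it kills every monomial in $x_{n+1},x_{n+2}$. Hence $Y_d=0$ for $d<d_0$, and $Y_d\ne F_d$ for $d\ge d_0$. The injective map $a:Y_d\to F_d$ therefore extends to an element of $\mathrm{SL}(F_d)$. By Lemma 6.4, some $g\in\Gamma(\Sigma,\Sigma)$ agrees with $a$ on all the $Y_d$. Then $gf_s=f_s'$ for all $s$, so $V'$ is flexible.

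Finally, the module (5) is graded by giving $\bigotimes_i x_i^{\lambda_i}$ degree 0. It has no vacuum and has the same spectra as $V$. $\square$

**Corollary 6.5.** *Let $V$ be a simple $\mathbb Z$-graded $H$-module of charge 1 on which no $e_i$ with $i>0$ is injective. Then exactly one of the following holds:*

(i) *$V$ is the Fock module $F$, up to a shift of degree;*

(ii) *$V\cong U^\varphi$ as a graded module, for a graded automorphism $\varphi$ of $A$.*

**Proof.** The vectors killed by a power of $\partial_i$ form a nonzero graded submodule. So $V$ is $\mathbb N$-nilpotent, and it is locally finite with $L_i=\mathbb K[x_i]$ for all $i$. If $V$ has a vacuum, then it has a homogeneous one, and (i) holds. Otherwise Theorem 6.2 gives (ii). The two cases exclude each other, because the components of $F$ are finite-dimensional and those of $U$ are not. $\square$

**Remark 6.6.** Case (ii) contains uncountably many nonisomorphic weight modules $\bigotimes_i(\mathbb K[x_i],x_i^{k_i})$. It also contains modules with no weight vectors. For example, take the infinite tensor product of polynomial modules over intervals of length four, with the homogeneous vectors
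$$u_k=x_{4k-3}x_{4k}+x_{4k-2}x_{4k-1}.$$
Every vector has $u_k$ as a tensor factor for all large $k$, and $u_k$ is not an eigenvector of $t_{4k}$.
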